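\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Packing Spanning Trees of Polynomial Diameter\\ with Congestion Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-edge-connected graph has $\floor{k/2}$ edge-disjoint spanning trees, but these trees may be very deep even when the diameter $D$ of the graph is small. Chuzhoy, Parter and Tan showed that, if every edge may be used twice, then the trees can be given diameter $O((101k\ln n)^D)$, where $n$ is the number of vertices.

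We show that the exponential dependence on $D$ is unnecessary: there are always $\Omega(k)$ spanning trees with edge-congestion $2$ and diameter $\binom{k+D}{k}^{O(1)}$. This bound is independent of $n$, and it is polynomial in $D$ for every fixed $k$. We prove that it is optimal, up to the constant in the exponent, for all $k$ and all $D\ge 2$.

With edge-congestion $3$, we give an efficient algorithm that finds $\floor{k/2}$ trees of diameter $O(k^2D^2(2D+1)^k)$. A short example shows that no bound polynomial in $D$ holds with edge-congestion $1$.
\end{abstract}

\section{Introduction}

Tutte \cite{Tutte} and Nash-Williams \cite{NW} proved that a $k$-edge-connected graph contains $\floor{k/2}$ edge-disjoint spanning trees. In a communication network, such trees carry many messages in parallel, and their diameters govern how long the messages take to arrive. One would therefore like the trees to be shallow whenever the graph is, even if they must overlap slightly. The \emph{edge-congestion} of a collection of trees is the largest number of its members that contain the same edge.

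Chuzhoy, Parter and Tan \cite{CPT} studied this problem in terms of the diameter $D$ of the graph. Their main theorem gives $\floor{k/2}$ spanning trees with edge-congestion $2$ and diameter $O((101k\ln n)^D)$. They also constructed graphs of diameter $O(D)$ in which any $\Omega(k)$ trees of constant edge-congestion include one of diameter $(\Omega(k/D))^{D}$. This lower bound says nothing once $D$ exceeds $k$, and they asked whether a bound polynomial in $D$ is possible for constant $k$.

Later work bounds the diameter in terms of the minimum degree $\delta$ of a simple graph. Chandra et al.\ \cite{CCDGL} obtained $\Omega(k/\log n)$ edge-disjoint trees of diameter $O(n\log n/\delta)$. Lee, Lin, Tsai and Wu \cite{LLTW} recently obtained $\floor{k/2}$ such trees of diameter $O(n/\delta)$. Neither bound improves when $D$ is small. Lengths of the form $D^{O(k)}\log n$ are known for fault-tolerant cycle covers, which join the ends of each edge by $k$ edge-disjoint paths (\cite{HP}; see also \cite[Section 5]{FP}), but the congestion bound there is equally large. This leaves the following question.

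\begin{quote}
\emph{What is the best diameter that can be guaranteed for $\Omega(k)$ spanning trees with edge-congestion $2$, as a function of both $k$ and $D$? Must it grow exponentially with $D$?}
\end{quote}

We determine this diameter up to a constant factor in the exponent. The answer is symmetric in $k$ and $D$, and is exponential only in the smaller of the two.

\subsection{Our Results}

As in \cite{CPT}, graphs are unweighted and may have parallel edges.

\paragraph{Upper Bounds.}
Our main result is the following theorem.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, for all positive integers $t,D$, every $(12t+18)$-edge-connected graph of diameter at most $D$ has $t$ spanning trees with edge-congestion at most $2$, each of diameter at most $\binom{t+D}{t}^{C}$.
\end{theorem}

Thus a $k$-edge-connected graph has $\Omega(k)$ trees with edge-congestion $2$, whose diameter is $(2D/k)^{O(k)}$ if $k\le D$, and $(2k/D)^{O(D)}$ if $k\ge D$. For constant $k$, the bound of \cite{CPT} drops from $(\log n)^{O(D)}$ to $D^{O(1)}$. For $k=D$, it drops from $(D\log n)^{O(D)}$ to $2^{O(D)}$.

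Theorem~\ref{thm:main} is an existence result, and it gives about $k/12$ trees rather than $\floor{k/2}$. One more unit of congestion removes both limitations, with an explicit bound that is still polynomial in $D$.

\begin{theorem}\label{thm:three}
There is a randomized algorithm that, given a $k$-edge-connected graph of diameter at most $D$, computes in expected polynomial time $\floor{k/2}$ spanning trees with edge-congestion at most $3$, each of diameter $O(k^2D^2(2D+1)^k)$.
\end{theorem}

\paragraph{Lower Bounds.}
A variant of the construction of \cite{CPT} gives a lower bound that covers the whole range of parameters.

\begin{theorem}\label{thm:lower}
Let $k,t,\eta,D$ be positive integers with $t\ge2\eta$ and $D\ge2$. Put $p=\floor{t/(2\eta)}$ and $R=\floor{D/2}$. There is a $k$-edge-connected graph of diameter at most $D$ in which any $t$ spanning trees with edge-congestion at most $\eta$ include one of diameter at least $\frac14\binom{p+R}{p}$.
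\end{theorem}

Let $f(k,t,\eta,D)$ be the least integer such that every $k$-edge-connected graph of diameter at most $D$ has $t$ spanning trees with edge-congestion at most $\eta$ and diameter at most $f(k,t,\eta,D)$. Theorems~\ref{thm:main} and~\ref{thm:lower} match for every $\eta\ge 2$.

\begin{corollary}\label{cor:tight}
Let $\eta\ge2$, $D\ge2$, $t\ge2\eta$ and $\tau=\ceil{t/\eta}$. For all $k\ge54\tau$,
\[
\frac14\binom{\tau+D}{D}^{1/12}\le f(k,t,\eta,D)\le\binom{\tau+D}{D}^{3C}.
\]
\end{corollary}

For completeness, we also include an example showing that the congestion in Theorem~\ref{thm:main} cannot be lowered to $1$.

\begin{theorem}\label{thm:one}
For every even $k\ge2$ and every $j\ge1$, there is a $k$-edge-connected graph of diameter at most $2k(j+1)$ in which any two edge-disjoint spanning trees both have diameter at least $2^j$.
\end{theorem}

\paragraph{Techniques.}
The proof in \cite{CPT} removes the levels of a BFS tree one at a time, and the losses at the $D$ levels multiply. We instead grow vertex sets $\{r\}=U_0\subseteq\dots\subseteq U_D=V$ so that the losses add up. Each set $U_{i+1}$ contains a subgraph that connects $U_i$ many times, together with short, lightly congested walks from this subgraph back to $U_{i-1}$. Every long stretch of a tree receives one such walk, which we call an \emph{exit}.

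An edge may then be needed three times: to connect the previous layer, to connect its own layer, and in an exit. This gives congestion $3$. To reach congestion $2$, the last two uses must exclude each other, and the difficulty is that a single exit may contain an entire cut. We let exits jump across small, highly connected vertex sets. We also temporarily give up connectivity, and ask only for components large enough to meet many exits.

The growth of the sets $U_i$ combines the ideas of ear growth \cite{CT} and sparse connectivity certificates \cite{NI}. The binomial bound uses uncrossing in the style of Jain \cite{Jain}.

\subsection{Open Problems}

We were not able to obtain $\floor{k/2}$ trees in Theorem~\ref{thm:main}. Our argument loses a factor of $3$ in Fact~\ref{fact:connectors}, and a factor of $2$ by keeping half of the connections in reserve. The constant $C$ is also large, so for small $D$ and $k\ge\log n$ the bound of \cite{CPT} has the better exponent. It would be interesting to find the exact degree of the polynomial in $D$ for a fixed number of trees, and to obtain a distributed construction.

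\paragraph{Organization.}
Section~\ref{sec:prelim} collects the known results that we use. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from a routing theorem, which is proved in Section~\ref{sec:routing}. Theorem~\ref{thm:three} is proved in Section~\ref{sec:three}, and the lower bounds in Section~\ref{sec:lower}.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and have no loops. For a vertex set $X$ of a graph $W$, we write $\delta_W(X)$ for the set of edges with exactly one end in $X$. An edge is \emph{inside} $X$ if both of its ends lie in $X$. A set $S\subseteq V(W)$ is \emph{$k$-edge-connected in $W$} if $|\delta_W(X)|\ge k$ whenever $X$ separates two vertices of $S$. A graph is \emph{$t$-tree-connected} if it has $t$ edge-disjoint spanning trees; this includes the graph with one vertex.

To construct $t$ trees, we give the edges colors from $\{1,\dots,t\}$, allowing several colors on an edge. We then take, in each color, a BFS tree from a fixed root $r$. It therefore suffices to bound the number of colors on an edge, and the distances to $r$ in each color.

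Since $\binom{a+D}{D}=\prod_{i=1}^D(1+a/i)$, we have
\begin{equation}\label{eq:submult}
\binom{a+b+D}{D}\le\binom{a+D}{D}\binom{b+D}{D}.
\end{equation}

\begin{fact}[\cite{Tutte,NW}]\label{fact:nw}
Every $2t$-edge-connected graph is $t$-tree-connected. Every graph with $x\ge2$ vertices and at least $t(x-1)$ edges has a $t$-tree-connected subgraph with at least two vertices.
\end{fact}

The second statement follows by applying the partition criterion of \cite{Tutte,NW} to a smallest vertex set that satisfies its hypothesis.

\begin{fact}[Edmonds \cite{Edmonds}]\label{fact:edmonds}
Let $z$ be a vertex of a digraph. If at least $t$ arcs leave every nonempty vertex set that avoids $z$, then there are $t$ arc-disjoint spanning trees directed towards $z$.
\end{fact}

An \emph{$S$-link} is a path with distinct ends in $S$ and no inner vertex in $S$. We often view it as an edge between its ends. The families in the next fact are the \emph{connectors} of West and Wu \cite{WW}.

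\begin{fact}[DeVos, McDonald and Pivotto {\cite[Theorem 1.6]{DMP}}]\label{fact:connectors}
If $S$ is $(6q+6)$-edge-connected in $W$, then $W$ contains a set of pairwise edge-disjoint $S$-links that can be split into $q$ families, each forming a connected graph on $S$.
\end{fact}

The following is a standard consequence of the Lov\'asz Local Lemma, applied to a uniformly random choice from each part.

\begin{fact}[\cite{Alon,MT}]\label{fact:transversal}
Suppose that the vertices of a graph of maximum degree at most $\Delta$, where $\Delta\ge1$, are partitioned into parts of size $6\Delta$. Then some independent set contains one vertex from each part, and such a set can be found in expected polynomial time.
\end{fact}

Lastly, we use the rounding theorem of Karp et al.\ in the following form.

\begin{fact}[\cite{KLRTVV}]\label{fact:rounding}
Consider finitely many random subsets of a finite set, each of size at most $\ell$. Suppose that every element lies in at most $\lambda$ of them in expectation. Then one can fix a possible outcome of each subset so that every element lies in at most $\lambda+\ell$ of them.
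\end{fact}

\section{Tree Packing with Edge-Congestion Two: Proof of Theorem~\ref{thm:main}}\label{sec:main}

Our main tool is the following theorem, whose proof is deferred to Section~\ref{sec:routing}.

\begin{theorem}\label{thm:routing}
For all positive integers $k,D$, there is a positive integer $B\le\binom{k+D}{k}^{O(1)}$ with the following property. Let $G$ be $k$-edge-connected, and let every vertex be within distance $D$ of a set $S\subseteq V(G)$. Then there is a subgraph $W\subseteq G$ in which $S$ is $k$-edge-connected, and, for every $e\in E(W)$, a walk $P(e)$ in $G$ that starts with the edge $e$ and ends in $S$, such that:
\begin{itemize}
\item every walk has length at most $B$;
\item every edge lies on at most $B$ of the walks; and
\item every vertex is the last vertex of at most $B$ of the walks.
\end{itemize}
\end{theorem}

Let $k=12t+18$, and let $G=(V,E)$ be $k$-edge-connected with diameter at most $D$. Take $B$ from Theorem~\ref{thm:routing}, and set
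\[
K=192(t+2)B^4,\qquad M=100tB^2K,\qquad L=2M^2.
\]
Since $k\le30t$, inequality \eqref{eq:submult} shows that all these parameters are at most $\binom{t+D}{t}^{O(1)}$.

\subsection{Layers, Links and Cells}

\paragraph{Layers.}
Fix a vertex $r$. Let $U_0=\{r\}$, and let $W_0$ have no edges. For $i=1,\dots,D+1$, let $U_i$ consist of $U_{i-1}$, all neighbors of $U_{i-1}$, and all vertices on the walks $P_{i-1}(e)$ for $e\in E(W_{i-1})$. If $i\le D$, let $W_i$ and the walks $P_i(e)$ be given by Theorem~\ref{thm:routing} for $S=U_i$.

Then $U_D=V$, and all edges of $W_i$ are inside $U_{i+1}$. Let $E_i$ be the set of edges that are inside $U_i$ but not inside $U_{i-1}$. These sets partition $E$. We call the indices $1\le i\le D$ \emph{stages}.

\begin{observation}\label{obs:Q}
For every stage $i$ and every $e\in E(W_i)$, there is a walk $Q_i(e)$ of length at most $2B$ from an end of $e$ to $U_{i-1}$ that uses only edges of $E_i\cup E_{i+1}$. Every edge lies on $Q_i(e)$ for at most $8B^3$ pairs $(i,e)$.
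\end{observation}

\begin{proof}
For each $v\in U_i$, choose a walk $P'(v)$ from $v$ to $U_{i-1}$ within $U_i$, as follows. It is trivial if $v\in U_{i-1}$, and otherwise it is a single edge or a suffix of some walk $P_{i-1}(e')$. Every edge lies on at most $B(B+1)+1\le3B^2$ of the walks $P'(v)$.

To obtain $Q_i(e)$, follow $P_i(e)$ to its last vertex $v$, continue along $P'(v)$, and truncate the result at its first vertex in $U_{i-1}$. This walk stays in $U_{i+1}$ and uses no edge inside $U_{i-1}$. For a fixed $i$, an edge lies on at most $B+B\cdot3B^2\le4B^3$ of these walks. An edge of $E_j$ is used only for $i\in\{j-1,j\}$.
\end{proof}

\paragraph{Links.}
Fix a stage $i$. Apply Fact~\ref{fact:connectors} to $U_i$ in $W_i$, with $q=2t+2$. Identify $U_{i-1}$ to a single vertex $z_i$, and keep a spanning tree from each of the $q$ families. We obtain $2t+2$ trees on $(U_i\setminus U_{i-1})\cup\{z_i\}$, whose edges are pairwise edge-disjoint $U_i$-links. These are the \emph{links of stage $i$}. We call $t$ of the trees \emph{primary}, and denote them by $A_{i,1},\dots,A_{i,t}$. The other $t+2$ are \emph{reserve} trees.

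A link is \emph{direct} if it has one edge, \emph{short} if it has at most $M$ edges, and \emph{long} if it has more than $M$ edges. A direct link of stage $i$ is an edge of $E_i$, whereas every other link of stage $i$ consists of edges of $E_{i+1}$. Hence:
\begin{quote}
$(\ast)$\quad Every edge of $G$ lies on at most one direct link and at most one non-direct link, over all stages.
\end{quote}

\paragraph{Cells.}
Call $X\subseteq U_i\setminus U_{i-1}$ \emph{admissible} if $|X|\le M$, and the short reserve links of stage $i$ with both ends in $X$ form a $t$-tree-connected graph on $X$. Single vertices are admissible. Partition $U_i\setminus U_{i-1}$ into as few admissible sets as possible, and call them the \emph{cells} of stage $i$. The cells of all stages, together with one more cell $\{r\}$, partition $V$.

Let $X$ be a cell of stage $i$. In each reserve tree, take a vertex of $X$ that is closest to $z_i$. The link from this vertex towards $z_i$ leaves $X$. We say that $X$ \emph{designates} this link, and we call the vertex its \emph{tail}. Thus $X$ designates $t+2$ links, and no link is designated by two cells.

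\subsection{Selecting the Exits}

For each primary tree $A_{i,c}$, take a closed walk from $z_i$ that traverses every link of the tree once in each direction. Expand the links into paths, and cut the walk into consecutive \emph{pieces} of $K$ edges, the last of which may be shorter. The pieces that do not visit $z_i$ are called \emph{segments} of stage $i$. In addition, for every long designated link of stage $i$, cut its first $M$ edges, counted from the tail, into $M/K$ further segments of stage $i$.

Every segment of stage $i$ is a walk of exactly $K$ steps in $W_i$. Every edge of $W_i$ is traversed by at most two steps of these segments in total.

Consider a step of a segment of stage $i$, traversing an edge $e$. Its \emph{start} is the first vertex of $Q_i(e)$, which lies on the segment. After all cells are contracted, the walk $Q_i(e)$ contains a simple path with the same ends. We fix such a path and call it the \emph{route} of the step. A route has at most $2B$ edges. It uses no edge inside a cell, and at most two edges incident to any one cell. Its last cell is contained in $U_{i-1}$. By Observation~\ref{obs:Q}, every edge lies on the routes of at most $16B^3$ steps.

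Two edges are \emph{related} if they are equal, or if they are direct links designated by the same cell. Two steps, from any stages, \emph{conflict} if their routes contain related edges. An edge is related to at most $t+2$ edges, so a step conflicts with at most
\[
2B\cdot(t+2)\cdot16B^3=K/6
\]
steps. By Fact~\ref{fact:transversal}, we can select one step from every segment of every stage so that no two selected steps conflict.

We call the selected steps \emph{exits}. Their routes are pairwise edge-disjoint. The \emph{ports} of an exit are its start and the ends of the edges on its route, so an exit has at most $5B$ ports. A direct link is \emph{taken} if it lies on the route of an exit.

\subsection{Coloring the Links}

We give color $c$ to every link of $A_{i,c}$ that is not taken. The next lemma colors the reserve links.

\begin{lemma}\label{lem:reserve}
For every stage $i$, some of the reserve links that are not taken can be given one color each, so that the following hold for every color $c$.
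\begin{enumerate}
\item Any two vertices of a cell of stage $i$ are joined by a walk of length at most $M^2$ made of links of color $c$.
\item Let $v\in U_i\setminus U_{i-1}$, and let $Y\subseteq U_i$ be the set of vertices reachable from $v$ through short reserve links of stage $i$ and color $c$. Then $Y$ meets $U_{i-1}$, or $|Y|\ge M$, or $Y$ contains the tail of a long designated link of color $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
In each cell, choose $t$ disjoint spanning trees of short reserve links, and give the $c$th tree color $c$. None of these links is taken, since routes use no edge inside a cell. This proves the first assertion.

At most one exit takes links designated by a given cell, and it takes at most two of them. So each cell can \emph{keep} exactly $t$ designated links that are not taken. Let $J$ be the graph on the cells of stage $i$ whose edges are the short kept links between these cells.

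Choose a maximal family of vertex-disjoint $t$-tree-connected subgraphs of $J$, each with at least two vertices, and call them \emph{clumps}. In each clump, choose $t$ disjoint spanning trees and give the $c$th tree color $c$. The union of the cells of a clump is then spanned in every color by short reserve links. This union has more than $M$ vertices, since otherwise it would be admissible, contradicting the choice of the cells.

Let $\mathcal R$ be the set of cells of stage $i$ that lie in no clump. By maximality and Fact~\ref{fact:nw}, every nonempty $\mathcal X\subseteq\mathcal R$ spans at most $t(|\mathcal X|-1)$ edges of $J$. Define a digraph on $\mathcal R\cup\{z\}$, where $z$ is a new vertex. Each link kept by a cell $X\in\mathcal R$ gives one arc out of $X$. If the link is short and leads to a cell of $\mathcal R$, then the arc points to that cell. Otherwise it points to $z$. The number of arcs leaving $\mathcal X$ is at least
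\[
t|\mathcal X|-t(|\mathcal X|-1)=t.
\]
Fact~\ref{fact:edmonds} gives $t$ arc-disjoint spanning trees directed towards $z$, and we give the links of the $c$th tree color $c$. No link is colored twice, since the links of the clumps are designated by cells outside $\mathcal R$.

If $v$ lies in a clump, then $|Y|\ge M$. Otherwise, follow the $c$th directed tree from the cell of $v$, crossing each cell through its tree of color $c$. The last arc is a long link, a short link into $U_{i-1}$, or a short link into a clump. In each case the second assertion holds.
\end{proof}

Let $G_c$ be the graph on $V$ formed by the edges of all links of color $c$, over all stages. Say that $v\in U_i$ is \emph{$(i,c)$-far} if $\dist_{G_c}(v,U_{i-1})>L$. The \emph{ball} of such a vertex is the set of vertices within distance $L$ of it in $G_c$.

\begin{lemma}\label{lem:ball}
The ball of an $(i,c)$-far vertex contains ports of at least $10tB$ distinct exits of stages $i-1$ and $i$.
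\end{lemma}

\begin{proof}
Let $v$ be $(i,c)$-far, and let $Y$ be as in Lemma~\ref{lem:reserve}. Explore $Y$ from $v$, one short link at a time, until $Y$ is exhausted or $M$ vertices have been found. All vertices found are within distance $M^2$ of $v$ in $G_c$, so none of them lies in $U_{i-1}$. There are two cases.

Suppose first that $|Y|<M$. Then we have found the tail of a long designated link of color $c$. The first $M$ edges of this link lie in the ball. They contain the starts of $M/K\ge10tB$ exits of stage $i$.

Suppose now that we have found $M$ vertices of $U_i\setminus U_{i-1}$. Each lies on a piece of the closed walk around $A_{i,c}$. A piece has at most $2K$ vertices, so at least $M/(2K)$ pieces contain a vertex that we found.

In each such piece, walk from that vertex towards the nearest visit to $z_i$ if there is one, and towards the start of the exit of the piece otherwise. Stop early if the next edge is a taken link of $A_{i,c}$. This walk lies in $G_c$ and has length at most $K$, so it stays in the ball and does not reach $U_{i-1}$. It therefore ends at a port of an exit that either was selected from this piece, or has taken an edge of this piece. In the latter case the edge lies in $E_i$, so the exit belongs to stage $i-1$ or $i$.

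A route has at most $2B$ edges, and each edge lies on at most two of the pieces. So one exit is obtained from at most $1+4B\le5B$ pieces. Hence we obtain at least $M/(10BK)=10tB$ distinct exits.
\end{proof}

\subsection{Coloring the Exits}

For each pair $(i,c)$, choose a maximal set of $(i,c)$-far vertices with pairwise disjoint balls. For each chosen vertex $v$, call $(i,c,v)$ a \emph{center}. Form a bipartite graph that joins a center $(i,c,v)$ to every exit of stage $i-1$ or $i$ with a port in its ball.

By Lemma~\ref{lem:ball}, every center has degree at least $10tB$. An exit has at most $5B$ ports and is relevant to at most $2t$ pairs $(i,c)$, so its degree is at most $10tB$. By Hall's theorem, we can match the centers to distinct exits. We give color $c$ to the route of the exit matched to $(i,c,v)$.

\paragraph{Congestion.}
By $(\ast)$, an edge receives at most one color from a non-direct link. Apart from that, it receives at most one color from a direct link and at most one from a route. It cannot receive both of these, because taken links are not colored. So every edge has at most two colors.

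\paragraph{Diameter.}
Fix a color $c$ and a vertex $u\in U_i$. If $u$ is not $(i,c)$-far, then it is within distance $L$ of $U_{i-1}$ in color $c$. Otherwise it is within distance $2L$ of the vertex of a center $(i,c,v)$, and hence within distance $3L$ of a port of the matched exit.

From this port we follow the route, crossing each cell in color $c$ by the first assertion of Lemma~\ref{lem:reserve}. The exit belongs to stage $i-1$ or $i$, so its last cell is contained in $U_{i-1}$. The distance from $u$ to $U_{i-1}$ in color $c$ is therefore at most
\[
3L+(2B+1)M^2+2B\le11BM^2.
\]
Summing over the stages, every vertex is within distance $11DBM^2$ of $r$ in every color. The resulting trees have diameter at most $22DBM^2\le\binom{t+D}{t}^{O(1)}$. This proves Theorem~\ref{thm:main}.\qed

\section{Routing a Connectivity Certificate: Proof of Theorem~\ref{thm:routing}}\label{sec:routing}

We call the vertices of $S$ \emph{terminals}, and write $\beta=\binom{k+D}{k}$. Note that $k,D\le\beta$. We may assume that $|S|\ge2$, since otherwise $W$ needs no edges.

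The proof has three steps. We first build a subgraph that can be routed to $S$ with congestion $k(2D+1)^k$. We then show that a minimal subgraph of it admits a flow to $S$ with congestion $\beta^{O(1)}$, possibly along very long paths. Finally, we truncate the flow and use the first routing for the small amount that remains.

\subsection{A Certificate with Small Groups}

A \emph{$D$-forest for $S$} is a spanning forest in which every tree has depth at most $D$ and contains exactly one vertex of $S$, its root.

\begin{lemma}\label{lem:forest}
Let $F$ be a $D$-forest for $S$ in a graph $H$. One can efficiently find a forest $F'\subseteq H$ with $S\subseteq V(F')$ such that:
\begin{enumerate}
\item any two vertices of $S$ that are connected in $H$ are connected in $F'$;
\item $F'$ contains the path of $F$ from each vertex of $F'$ to its root; and
\item $V(F')$ can be partitioned into paths of $F'$ of length at most $2D$, each of which has one end in $S$ and no other vertex in $S$.
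\end{enumerate}
\end{lemma}

\begin{proof}
Extend $F$ to a maximal forest of $H$, and repeatedly delete leaves that are not in $S$. Let $F'$ be the result. Deleting leaves preserves the paths between the surviving vertices, so the first two properties hold.

Root each tree of $F'$ at a vertex of $S$. In the rest of the proof, descendants refer to this rooting. Let $\phi(v)$ be the distance from $v$ to its nearest descendant in $S$, with $\phi(v)=0$ for $v\in S$. Let every $v\notin S$ select a child $v'$ with $\phi(v')=\phi(v)-1$. The selected edges partition $V(F')$ into downward paths that end in $S$.

It remains to check that $\phi(v)\le2D$. If $\phi(v)>D$, take a descendant $w$ of $v$ at distance $D$. By the second property, some vertex of $S$ is within distance $D$ of $w$ in $F'$. It must lie in the subtree of $v$, so $\phi(v)\le2D$.
\end{proof}

We will apply the lemma repeatedly, using the vertex set of each forest as the next set $S$. Attaching each path of the third property to the group of its end gives the following by induction.

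\begin{observation}\label{obs:groups}
After $j$ successive applications, starting from $S_0$, the final vertex set is partitioned into \emph{groups} of size at most $(2D+1)^j$. Each group contains exactly one vertex of $S_0$, and is spanned by a tree of depth at most $2Dj$ rooted at that vertex.
\end{observation}

Fix a $D$-forest $F$ for $S$ in $G$, obtained by BFS from $S$. From now on, depths and parents refer to $F$. Call a subgraph \emph{closed} if it contains $S$, and contains the parent edge of each of its non-terminal vertices.

Let $S_0=S$. For $j=1,\dots,k$, delete from $F$ the parent edges of the vertices of $S_{j-1}$. This gives a $D$-forest for $S_{j-1}$ with no edge inside $S_{j-1}$. It therefore lies in
\[
H_j=G-E(F_1\cup\dots\cup F_{j-1}).
\]
Let $F_j$ be the forest that Lemma~\ref{lem:forest} gives in $H_j$, and let $S_j=V(F_j)$. Put $W^*=F_1\cup\dots\cup F_k$. This is a closed subgraph, and Observation~\ref{obs:groups} partitions its vertices into groups.

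\begin{claim}
The set $S$ is $k$-edge-connected in $W^*$.
\end{claim}

\begin{proof}
Let $A$ be a set of fewer than $k$ edges. The forests are edge-disjoint, so some $F_j$ avoids $A$. Any two terminals are joined by a path in $G-A$. This path consists of edges of $F_1\cup\dots\cup F_{j-1}$, and of subpaths in $H_j$ with both ends in $S_{j-1}$. Replacing each such subpath by a path of $F_j$ gives a walk in $W^*-A$.
\end{proof}

\subsection{Expansion of a Minimal Certificate}

Let $W$ be an inclusion-wise minimal closed subgraph of $W^*$ in which $S$ is $k$-edge-connected. It is connected. In the rest of this section, cuts and degrees are taken in $W$. We call the edges of $W$ that are not in $F$ \emph{extra} edges. Put $\gamma=15kD\beta^2$.

\begin{lemma}\label{lem:expansion}
Every $X\subseteq V(W)$ satisfies $\sum_{v\in X}\deg(v)\le\gamma\,(|\delta(X)|+|X\cap S|)$.
\end{lemma}

To prove the lemma, fix a terminal $r$. Call a set $Z\subseteq V(W)\setminus\{r\}$ \emph{tight} if it contains a terminal and $|\delta(Z)|=k$. We use three consequences of the choice of $W$.
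\begin{enumerate}
\item[(a)] Every extra edge lies in $\delta(Z)$ for some tight $Z$, since otherwise it could be deleted.
\item[(b)] Every non-terminal of $W$ has a descendant in $W$, possibly itself, that is incident to an extra edge. Otherwise a deepest descendant could be deleted.
\item[(c)] Every tight set induces a connected subgraph of $W$. Indeed, a component containing a terminal accounts for all $k$ edges of the cut, and $W$ is connected.
\end{enumerate}

Two sets \emph{cross} if they intersect and neither contains the other. A family is \emph{laminar} if no two of its members cross. The next claim is a standard uncrossing argument, as in \cite{Jain}.

\begin{claim}\label{claim:laminar}
There is a laminar family $\mathcal L$ of tight sets whose cuts cover all extra edges.
\end{claim}

\begin{proof}
Let $\mathcal L$ be a maximal laminar family of tight sets. Given an extra edge $e$, choose a tight set $Z$ with $e\in\delta(Z)$ that crosses as few members of $\mathcal L$ as possible. If it crosses none, then $Z\in\mathcal L$ and we are done.

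Suppose that $Z$ crosses $Z'\in\mathcal L$. If $Z\cap Z'$ contains a terminal, let $Z_1=Z\cap Z'$ and $Z_2=Z\cup Z'$. Otherwise, let $Z_1=Z\setminus Z'$ and $Z_2=Z'\setminus Z$. In both cases each of $Z_1,Z_2$ contains a terminal and avoids $r$, so its cut has at least $k$ edges. Moreover, every edge appears in $\delta(Z_1),\delta(Z_2)$ at most as often as in $\delta(Z),\delta(Z')$. Hence equality holds for every edge, both new sets are tight, and one of their cuts contains $e$.

Since $\mathcal L$ is laminar, any member of $\mathcal L$ that crosses $Z_1$ or $Z_2$ also crosses $Z$. But $Z'$ crosses neither of them, contradicting the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Let $m=|\delta(X)|+|X\cap S|$. Let $Y$ consist of the vertices of $X$ that are terminals or are incident to $\delta(X)$, so $|Y|\le m$. Let $\mathcal L_X\subseteq\mathcal L$ be a minimal subfamily whose cuts cover all extra edges inside $X$. By minimality, the sets $Z\cap X$ for $Z\in\mathcal L_X$ are nonempty and distinct.

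Each $Z\in\mathcal L_X$ meets $Y$. Indeed, by (c) it contains a path from a vertex of $X$ to a terminal, and this path either stays in $X$ or uses an edge of $\delta(X)$. The sets $Z\cap Y$ thus form a laminar family of nonempty subsets of $Y$, so they take at most $2m$ distinct values.

For $Z\in\mathcal L_X$, define $b(Z)\in\mathbb Z^D$ by
\[
b_j(Z)=\sum_{(u,v)}\big(\mathbf 1_Z(v)-\mathbf 1_Z(u)\big).
\]
The sum ranges over the edges of $F\cap W$ inside $X$ whose child $v$ has depth $j$, with $u$ denoting the parent. Only edges of $\delta(Z)$ contribute, so $\sum_j|b_j(Z)|\le k$. There are exactly $\beta$ nonnegative vectors in $\mathbb Z^D$ with sum at most $k$. Hence $b(Z)$ takes at most $\beta^2$ values.

We claim that $Z\cap Y$ and $b(Z)$ together determine $Z$. Suppose that distinct $Z,Z'\in\mathcal L_X$ satisfy $Z\cap Y=Z'\cap Y$. They intersect, so we may assume that $Z\subset Z'$. The set $A=(Z'\setminus Z)\cap X$ is nonempty and disjoint from $Y$. Let $j\ge1$ be the least depth of a vertex of $A$. Each vertex of $A$ of depth $j$ has its parent edge in $W$ and inside $X$, and no vertex of depth $j-1$ lies in $A$. So $b_j(Z')-b_j(Z)$ is the number of vertices of $A$ of depth $j$, which is positive. This proves the claim.

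It follows that $|\mathcal L_X|\le2m\beta^2$, so at most $2km\beta^2$ extra edges are inside $X$.

Now consider an edge of $F\cap W$ inside $X$. Descend from it towards the vertex given by (b), stopping if the next step would leave $X$. We end at a vertex of $Y$, or at an end of an extra edge inside $X$. There are at most $m+4km\beta^2$ such vertices, and each has at most $D$ edges of $F$ above it. Altogether, the number of edges inside $X$ is at most
\[
2km\beta^2+D(m+4km\beta^2)\le7kD\beta^2m.
\]
The degree sum of $X$ is twice the number of these edges plus $|\delta(X)|$, which is at most $\gamma m$.
\end{proof}

\subsection{From Expansion to Short Walks}

By Lemma~\ref{lem:expansion} and the max-flow min-cut theorem, $W$ has a flow $g$ in which every vertex $v$ supplies $\deg(v)$ units, every edge carries at most $\gamma$ units in one direction, and every terminal absorbs at most $\gamma$ units. Let $h(v)$ be $\deg(v)$ plus the flow entering $v$. Then $h(v)\le(\gamma+1)\deg(v)$.

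Consider the following random walk. At a vertex $v$, it follows each edge $e$ that carries flow out of $v$ with probability $g(e)/h(v)$, and it stops with the remaining probability. It can stop only at terminals. Let $\Pi$ be its substochastic transition matrix, and put $\theta=\gamma/(\gamma+1)$. Viewing $h$ and $\deg$ as row vectors, we have, coordinatewise,
\[
h\Pi=h-\deg\le\theta h.
\]
Start one walker from each end of each edge, and let $\mu_j=\deg\cdot\,\Pi^j$ give the expected number of walkers at each vertex after $j$ moves. Then
\[
\sum_{j\ge0}\mu_j=\sum_{j\ge0}(h-h\Pi)\Pi^j\le h
\qquad\text{and}\qquad
\mu_j\le h\Pi^j\le\theta^jh.
\]
By the first bound, in expectation at most $\gamma$ walkers use any given edge, and at most $\gamma$ stop at any given terminal. By the second, in expectation at most $\theta^j\gamma$ walkers use a given edge as their $(j+1)$st move.

Since $W^*$ is a union of $k$ forests, we can assign each of its edges to one of its ends so that every vertex receives at most $k$ edges. Set
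\[
s=\ceil{(\gamma+1)\ln\big(k(2D+1)^k\big)}.
\]
We redirect every walker that makes an $(s+1)$st move. If that move is along $e$, the walker goes to the end to which $e$ is assigned, returning along $e$ if necessary. It then follows the tree of that vertex's group to the terminal of the group, and stops. The expected number of walkers redirected into any one group is at most $k(2D+1)^k\theta^s\gamma\le\gamma$. Note that the group trees are vertex-disjoint.

For each $e\in E(W)$, keep one of its two walkers, and prepend $e$ to its walk. The resulting random walk starts with $e$, ends in $S$, and has length at most $\ell=s+3+2Dk$. In expectation, every edge lies on at most $2\gamma+1$ of these walks, and every terminal is the last vertex of at most $2\gamma$ of them.

Apply Fact~\ref{fact:rounding} to the sets that consist of the edges and the last vertex of each walk. We obtain walks $P(e)$ with all the required properties, for $B=2\gamma+\ell+2=\beta^{O(1)}$. This proves Theorem~\ref{thm:routing}.\qed

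\section{Packing $\floor{k/2}$ Trees with Edge-Congestion Three: Proof of Theorem~\ref{thm:three}}\label{sec:three}

Let $t=\floor{k/2}\ge1$. Compute edge-disjoint spanning trees $H_1,\dots,H_t$, which exist by Fact~\ref{fact:nw} and can be found by matroid union. Compute also a BFS tree $T$ rooted at a vertex $r$. For a set $S\ni r$, let $T_S$ be the $D$-forest for $S$ obtained from $T$ by deleting the parent edges of the vertices of $S$.

\paragraph{Layers.}
Let $U_0=U_0^+=\{r\}$. For $i=1,\dots,D$, let $U_i$ be the union of $U_{i-1}^+$ and level $i$ of $T$. Put $S_0=U_i$. For $c=1,\dots,t$, apply Lemma~\ref{lem:forest} to $S_{c-1}$ and $T_{S_{c-1}}$ in the graph $H_c\cup T_{S_{c-1}}$. This graph is connected, so we obtain a tree $F_{i,c}$, and we let $S_c=V(F_{i,c})$. Finally, let $U_i^+=S_t$. By Observation~\ref{obs:groups}, $U_i^+$ is partitioned into groups of size at most $a=(2D+1)^t$, each with one vertex of $U_i$.

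We give color $c$ to $H_c$ and to all the trees $F_{i,c}$. An edge of $F_{i,c}$ outside $H_c$ is the parent edge in $T$ of a vertex of $S_c\setminus S_{c-1}$. A vertex is new for at most one pair $(i,c)$, so every edge has at most two colors so far.

\paragraph{Exits.}
For $v\in U_i^+$, define a walk $Q_i(v)$ to $U_{i-1}$ as follows. First follow the group tree of $v$ to its root $u\in U_i$. If $u\in U_{i-1}^+$, continue along the group tree of $u$ in $U_{i-1}^+$. Otherwise $u$ lies on level $i$, and we take its parent edge. This walk has length at most $4Dt$.

An edge of a group tree of $U_i^+$ is inside $U_i^+$ but not inside $U_i$. It is used by at most $a$ walks $Q_i(\cdot)$, at most $a^2$ walks $Q_{i+1}(\cdot)$, and no others. A parent edge used as above is inside $U_i$ but not inside $U_{i-1}^+$, and it is used by at most $a$ walks. So every edge lies on at most $2a^2$ of the walks.

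Let $K=48Dt^2a^2$. In each tree $F_{i,c}$, choose a maximal family of vertex-disjoint paths with $K$ vertices each. Consider the triples $(i,c,v)$ with $v$ on one of these paths, and say that two triples conflict if their walks $Q_i(v)$ share an edge. A triple conflicts with at most $4Dt\cdot2a^2\cdot t=K/6$ others. By Fact~\ref{fact:transversal}, we can select one triple from each path with no conflicts. For each selected triple $(i,c,v)$, we give $Q_i(v)$ color $c$. Every edge now has at most three colors.

\paragraph{Diameter.}
Let $u\in U_i$, and consider the path from $u$ to $r$ in $F_{i,c}$. Either it has fewer than $K$ vertices, or its first $K$ vertices meet one of the chosen paths. In both cases $u$ is within distance $2K+4Dt$ of $U_{i-1}$ in color $c$. Since $U_D=V$, the trees have diameter at most
\[
2D(2K+4Dt)=O(k^2D^2(2D+1)^k).
\]
We may take $D$ to be the diameter of the graph, so all steps run in expected polynomial time.\qed

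\section{Lower Bounds: Proofs of Theorems~\ref{thm:lower} and~\ref{thm:one}}\label{sec:lower}

\subsection{The Binomial Lower Bound}

As in \cite{CPT}, we place a shallow tree over a path with $k$ parallel copies of each edge. We replace their complete tree by an unbalanced one.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For $p,R\ge0$, we define a tree $T(p,R)$ with $\binom{p+R}{p}$ vertices placed on a line, rooted at the leftmost one. If $p=0$ or $R=0$, it is a single vertex. Otherwise, place $T(p-1,R)$ to the left of $T(p,R-1)$, and join their roots by an edge. By induction, $T(p,R)$ has depth at most $R$, and every gap between consecutive vertices is crossed by at most $p$ of its edges.

Let $N=\binom{p+R}{p}\ge2$, and add $k$ parallel edges between every two consecutive vertices. The resulting graph is $k$-edge-connected and has diameter at most $2R\le D$.

Given $t$ spanning trees with edge-congestion at most $\eta$, consider their $t$ paths from the leftmost vertex to the rightmost one. At each gap, at most $\eta p\le t/2$ of the paths use an edge of $T(p,R)$ that crosses the gap. Each of the others uses one of the parallel edges of that gap. The total length of the paths is thus at least $(N-1)t/2$, so one of them has length at least $(N-1)/2\ge N/4$.
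\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
For the upper bound, note that $k\ge36\tau+18$. Take $3\tau$ trees from Theorem~\ref{thm:main}, and repeat each of them $\floor{\eta/2}\ge\eta/3$ times. This gives at least $t$ trees with edge-congestion at most $\eta$, and \eqref{eq:submult} bounds their diameter.

For the lower bound, the parameters of Theorem~\ref{thm:lower} satisfy $\tau\le4p$ and $D\le3R$. Applying \eqref{eq:submult} in each argument gives $\binom{\tau+D}{D}\le\binom{p+R}{p}^{12}$.
\end{proof}

\subsection{Edge-Disjoint Trees}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $k=2q$. We define graphs $N_j$, each with two \emph{poles}. The graph $N_0$ consists of $k$ parallel edges between its poles.

For $j\ge1$, a \emph{block} consists of a path $y_0,x_1,y_1,\dots,x_q,y_q$, called its \emph{zigzag}, together with a copy of $N_{j-1}$ with poles $y_{i-1},y_i$ for each $1\le i\le q$, and a copy with poles $x_i,x_{i+1}$ for each $1\le i<q$. To form $N_j$, take two blocks and identify the vertex $y_q$ of the first with the vertex $y_0$ of the second. The poles are the two outer ends of the zigzags.

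By induction, deleting fewer than $k$ edges leaves every copy of $N_{j-1}$ connected. It also leaves a zigzag edge in each block. So $N_j$ is $k$-edge-connected. Again by induction, every vertex is within distance $kj$ of a pole. The poles are within distance $2k$ of each other, so the diameter is at most $2k(j+1)$.

We claim that, if $P$ is a path between the poles and every vertex can reach a pole in $N_j-E(P)$, then $P$ has at least $2^j$ edges. This is clear for $j=0$. For $j\ge1$, the path crosses both blocks. In each block, the zigzag edges form the entire cut around the vertices $x_i$ and the copies between them. So $P$ cannot use the whole zigzag, and it must pass from pole to pole through a copy of $N_{j-1}$ in that block. Every vertex of this copy can reach one of the copy's poles without using $P$. By induction, $P$ has at least $2^{j-1}$ edges in each block, which proves the claim.

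Given two edge-disjoint spanning trees of $N_j$, the claim applies to the path between the poles in either one of them.
\end{proof}

\end{document}
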